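\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\Mf}{\overline{M}_f}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $f$ be an atoroidal end-periodic homeomorphism of an infinite-type surface, with Handel--Miller laminations $\Lambda^+$ and $\Lambda^-$. Whitfield proved that the mapping torus $M_f$ carries a hyperbolic structure in which $\partial Y$ is short whenever the subsurface projection distance $d_Y(\Lambda^+,\Lambda^-)$ is large, with constants depending only on the capacity of $f$.

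We give a short proof of this theorem. Once the junctures of $f$ are pinched to cusps, Minsky's theorem on Kleinian surface groups applies directly to a core of bounded size. No closed fibered manifold and no pseudo-Anosov flow is needed.
\end{abstract}

\title{Short curves of end-periodic mapping tori via pinched junctures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a closed fibered hyperbolic $3$-manifold, short geodesics can be located from the monodromy: a subsurface of the fiber in which the two invariant laminations are far apart has short boundary \cite{M00}. Whitfield \cite{W24} extended this principle to fibers of infinite type. This note gives a simpler route to that extension.

Let $S$ be a connected, boundaryless surface of infinite type whose ends are finite in number and non-planar. A homeomorphism $f$ of $S$ is \emph{end-periodic} if every end attracts or repels under a power of $f$. It is \emph{atoroidal} if no isotopy class of curve is periodic. Such a map has \emph{Handel--Miller laminations} $\Lambda^+$ and $\Lambda^-$, and its size is measured by the \emph{capacity} $(\chi(f),\xi(f))$ of Field--Kent--Leininger--Loving \cite{FKeLL}. We write $\AH(M_f)$ for the space of hyperbolic structures on the mapping torus $M_f$, and $\ell_s$ for total geodesic length in the structure $s$. Definitions are recalled in Section~\ref{bg}.

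\begin{mytheorem}[Whitfield {\cite[Theorem A]{W24}}]\label{thma}
Given $D,\varepsilon>0$, there is a constant $K=K(D,\varepsilon)$ with the following property. If $f\colon S\to S$ is atoroidal and end-periodic and $\chi(f),\xi(f)\leq D$, then some $s\in\AH(M_f)$ satisfies
\[ d_Y(\Lambda^+,\Lambda^-)\geq K \implies \ell_s(\partial Y)\leq\varepsilon \]
for all essential subsurfaces $Y\subset S$. Moreover, $s$ can be chosen convex cocompact and independent of $D$ and $\varepsilon$.
\end{mytheorem}

The last sentence is included because the structure built in \cite{W24} also has no cusps and depends only on $f$. We do not treat the structure with totally geodesic boundary, which is the subject of the other results and the conjecture in that paper.

\subsection{Input from the finite-type setting}
Like the original proof, ours rests on Minsky's theorem. We use it for surfaces with boundary. Parabolic elements are assigned length zero.

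\begin{theorem}[Minsky {\cite[Theorem B]{M00}}]\label{minsky}
Let $F$ be a compact connected surface with $\xi(F)\geq 1$, and let $\varepsilon>0$. There is a constant $K_F(\varepsilon)$ with the following property. Let $\rho\colon\pi_1(F)\to\PSL$ be discrete and faithful, with every component of $\partial F$ parabolic. If $W\subset F$ is an essential subsurface and $\alpha,\beta$ are curves of $F$ with $\ell_\rho(\alpha),\ell_\rho(\beta)\leq 1$, then\footnote{Minsky's hypothesis bounds from below the diameter of the projection of all curves of length at most $L$; we take $L=1$. He measures distance in the arc complex rather than in its $1$-skeleton, which affects only the constant. The case $W=F$, which he excludes, is trivial.}
\[ d_W(\alpha,\beta)\geq K_F(\varepsilon)\implies \ell_\rho(\partial W)\leq\varepsilon. \]
\end{theorem}

\subsection{Relation to earlier work}
Whitfield applies Theorem~\ref{minsky} to the fiber of a closed manifold, obtained from two copies of the compactified mapping torus by the doubling construction of Landry--Minsky--Taylor \cite{LMT}. A core and a gluing map have to be designed so that the double is atoroidal and has a fiber of bounded genus. The Handel--Miller laminations then have to be compared with the laminations of the new monodromy, by way of a blown-up pseudo-Anosov flow.

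We replace these steps with two observations. First, the junctures of $f$ are peripheral, so they can be made parabolic. They then supply both the cusps and the bounded curves that Theorem~\ref{minsky} asks for. Second, a curve cannot stay in a core for many iterates of $f$, so the junctures we need lie in a single core of bounded size.

Several ingredients have precedents. The idea of replacing the laminations by junctures, and of positioning $Y$ by the last juncture that meets it, comes from \cite[Section 5]{W24}; we prove what we use. For strongly irreducible maps, Field--Kent--Leininger--Loving \cite{FKeLL} prove a statement like our second observation and also work in an enlarged core. Our proof of it uses a chain of subsurfaces, a device familiar from the study of essential annuli (see \cite{BCSZ}). Structures on $M_f$ with cusps along boundary curves appear in work of Field--Kim--Leininger--Loving \cite{FKLL}. Huang--Taylor \cite{HT} trade dynamically defined curves for nearby bounded ones in the setting of closed surfaces transverse to flows.

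\section{Background, terminology and notation}\label{bg}

\subsection{Surfaces and subsurfaces}\label{subsurfaces}
Surfaces are oriented and homeomorphisms preserve orientation. A \emph{loop} is an embedded circle, and a \emph{curve} is the isotopy class of a homotopically non-trivial, non-peripheral loop. Two curves \emph{cross} if their intersection number is positive. A \emph{subsurface} is always compact, with homotopically non-trivial boundary loops. It is \emph{essential} if it is connected and is neither a pair of pants nor a peripheral annulus.

A connected surface $F$ of genus $g$ with $r$ boundary components has complexity $\xi(F)=3g-3+r$, and $\xi$ is extended additively over components. We use three standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{count} If all components of $F$ have negative Euler characteristic, then $\xi(F)\leq\frac32|\chi(F)|$, and $F$ contains at most $3|\chi(F)|$ disjoint, pairwise non-isotopic, non-trivial loops.
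\item\label{nested} If $F\subset F'$ are connected non-annular subsurfaces, then $\xi(F)\leq\xi(F')$, with equality only if they are isotopic.
\item\label{fill} Finitely many closed geodesics with connected union \emph{fill} a connected subsurface, namely a regular neighborhood of the union together with its complementary disks. Up to isotopy it is the smallest subsurface into which they can all be homotoped, so it is natural under homeomorphisms.
\end{enumerate}

\subsection{Subsurface projections}\label{projections}
We follow \cite{MM00}. Let $Y$ be an essential subsurface of a hyperbolic surface $X$, and let $X_Y$ be the compactified cover corresponding to $\pi_1(Y)$. The vertices of the graph $\AC(Y)$ are the essential arcs and curves of $X_Y$ up to isotopy, with endpoints held fixed if $Y$ is an annulus. Edges record disjointness of interiors.\footnote{Further edges are sometimes added when $\xi(Y)=1$. This can only decrease $d_Y$, so Theorem~\ref{thma} is unaffected.} For a curve or geodesic lamination $A$, let $\pi_Y(A)$ be the set of vertices represented by lifts of its leaves. We say that $A$ \emph{meets} $Y$ if this set is non-empty, and we put
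\[ d_Y(A,B)=\diam_{\AC(Y)}\big(\pi_Y(A)\cup\pi_Y(B)\big). \]

If $d_Y(A,B)\geq 2$, then $A$ and $B$ both meet $Y$ and they cross each other. The triangle inequality holds for $d_Y$ whenever the middle term meets $Y$. A loop meets $Y$ exactly when it cannot be isotoped off $Y$, and $Y$ can be isotoped off any finite disjoint union of loops that do not meet it. Finally, if $Y$ and two curves $\alpha,\beta$ lie in a connected subsurface $F\subset X$, then $d_Y(\alpha,\beta)$ is the same in $F$ as in $X$.

The next fact is needed only for the last sentence of Theorem~\ref{thma}.

\begin{theorem}[{\cite[Lemma 5.3]{BBF}}]\label{finite}
There is a universal constant $K_0\geq 2$ such that, for any two curves $\alpha,\beta$ of a compact surface, only finitely many isotopy classes of essential subsurfaces $W$ satisfy $d_W(\alpha,\beta)\geq K_0$.
\end{theorem}

\subsection{End-periodic homeomorphisms}
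A \emph{nesting neighborhood} of an end is a connected open neighborhood $U$ such that, for some $p\neq 0$, the sets $f^{pn}(U)$, $n\geq0$, form a decreasing neighborhood basis of that end. The end is \emph{attracting} if $p>0$ and \emph{repelling} if $p<0$. The map $f$ is end-periodic when every end has such a neighborhood.

A \emph{core} is a subsurface $C=S-(U_+\sqcup U_-)$, where $U_+$ and $U_-$ are disjoint unions of nesting neighborhoods of the attracting and the repelling ends, respectively, with
\[ f(U_+)\subset U_+ \quad\text{and}\quad f^{-1}(U_-)\subset U_-. \]
A core may be disconnected. Its boundary consists of the \emph{junctures} $j_\pm=\partial U_\pm$, whose \emph{orbits} are $J_\pm=\bigcup_{k\in\Z}f^k(j_\pm)$. As in \cite{W24}, two loops of $J_+$ are disjoint or equal, and likewise for $J_-$.

The group $\langle f\rangle$ acts freely and properly discontinuously on the escaping set $\mathcal U_\pm=\bigcup_{k\in\Z} f^k(U_\pm)$, which contains $J_\pm$. The quotient is a closed surface $\Sigma_\pm$ \cite[Lemma 2.4]{FKLL}. The capacity of $f$ consists of the numbers
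\[ \chi(f)=\min\{|\chi(C)| : C \text{ is a core}\}\quad\text{and}\quad \xi(f)=\xi(\Sigma_+\sqcup\Sigma_-). \]
Note that $|\chi(\Sigma_+)|=\frac23\xi(\Sigma_+)\leq\xi(f)$.

\subsection{Handel--Miller laminations}
Fix a hyperbolic metric on $S$, and let $\mathcal J_\pm$ be the union of the geodesic representatives of the loops of $J_\pm$. The closures $\overline{\mathcal J_\pm}$ are geodesic laminations, and the Handel--Miller laminations are
\[ \Lambda^+=\overline{\mathcal J_-}-\mathcal J_-\quad\text{and}\quad\Lambda^-=\overline{\mathcal J_+}-\mathcal J_+. \]
They do not depend on the choice of junctures \cite[Corollary 4.72]{CCF}.

\subsection{The mapping torus and its geometrization}\label{torus}
The compactified mapping torus $\Mf$ is the quotient of
\[ (S\times\R)\ \cup\ (\mathcal U_+\times\{\infty\})\ \cup\ (\mathcal U_-\times\{-\infty\}) \]
by the map $(x,t)\mapsto(f(x),t-1)$. It is a compact orientable $3$-manifold with interior $M_f$ and boundary $\Sigma_+\sqcup\Sigma_-$ (see \cite{F97} and \cite[Section 3]{FKLL}). Every loop $c\subset S$ is homotopic to $f(c)$ in $M_f$. If $c\subset\mathcal U_\pm$, then sliding it in the $t$ direction homotopes it to its image in $\Sigma_\pm$.

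For a $3$-manifold $M$, the space $\AH(M)$ consists of the conjugacy classes of discrete faithful representations $\pi_1(M)\to\PSL$, with the topology of algebraic convergence. The length $\ell_s(\gamma)$ is the translation length of $s(\gamma)$, and it is continuous in $s$. For compact $M$, a \emph{convex cocompact structure on $M$} is a point of $\AH(M)$ induced by a homeomorphism $M\cong(\HH^3\cup\Omega_\Gamma)/\Gamma$, where $\Gamma$ is a Kleinian group with domain of discontinuity $\Omega_\Gamma$.

\begin{theorem}[Thurston; see {\cite[Theorem 1.43]{Kap}}]\label{thurston}
Let $M$ be a compact orientable irreducible $3$-manifold with non-empty boundary. If $\pi_1(M)$ contains no copy of $\Z^2$, then $M$ has a convex cocompact structure.
\end{theorem}

We also use the classical pinching theorem. An element of a group is \emph{primitive} if it is not a proper power.

\begin{theorem}[Maskit \cite{Mas}, Ohshika \cite{Oh}]\label{pinch}
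Suppose that $M$ has a convex cocompact structure. Let $c_1,\dots,c_r\subset\partial M$ be disjoint loops that represent primitive elements of $\pi_1(M)$, no two of them homotopic in $M$ as unoriented loops. Then some sequence of convex cocompact structures on $M$ converges to a point of $\AH(M)$ at which every $c_i$ is parabolic.
\end{theorem}

\section{Setup and plan of the paper}

\subsection{Setup}
From now on $f$ is an atoroidal end-periodic homeomorphism of $S$, and $C=S-(U_+\sqcup U_-)$ is a core with $|\chi(C)|=\chi(f)$. The symbols $j_\pm$ and $J_\pm$ refer to this core. For integers $m\leq n$, consider the core
\[ C_{m,n}=S-\big(f^m(U_-)\sqcup f^n(U_+)\big). \]
Its boundary is the disjoint union of $f^m(j_-)$ and $f^n(j_+)$, and it contains $C_{k,k}=f^k(C)$ for $m\leq k\leq n$. Set
\[ N=9\chi(f)^2+1\quad\text{and}\quad Z=C_{0,N}. \]
The surface $Z$ is obtained from $C$ by attaching, along loops, $N$ translates of the fundamental domain $U_+-f(U_+)$ for $\Sigma_+$. Hence, if $\chi(f),\xi(f)\leq D$, then
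\begin{equation}\label{size}
|\chi(Z)|=\chi(f)+N|\chi(\Sigma_+)|\leq 9D^3+2D.
\end{equation}

\subsection{Overview}
The following proposition provides everything needed to apply Theorem~\ref{minsky} to a component of $Z$.

\begin{proposition}[A bounded core with parabolic junctures]\label{main}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{trap} Let $Y\subset S$ be an essential subsurface with $d_Y(\Lambda^+,\Lambda^-)\geq4$. Then there are a subsurface $W\subset Z$, isotopic to the image of $Y$ under a power of $f$, and loops $\alpha\subset j_+$ and $\beta\subset f^n(j_-)$ with $1\leq n\leq N$, such that
\[ d_W(\alpha,\beta)\geq d_Y(\Lambda^+,\Lambda^-)-2. \]
\item\label{cusp} There is a limit $s_0\in\AH(M_f)$ of convex cocompact structures on $\Mf$ at which every loop of $J_+\cup J_-$ is parabolic.
\end{enumerate}
\end{proposition}

In the structure $s_0$, the loops $\alpha$ and $\beta$ and all of $\partial Z$ are parabolic. Minsky's theorem will therefore show that $\partial W$, and with it $\partial Y$, is short.

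\subsection{Plan of the paper}
Part \ref{trap} is a statement about the surface alone, and is proved in Section~\ref{junctures}. Part \ref{cusp} is proved in Section~\ref{pinching}. Section~\ref{proof} deduces Theorem~\ref{thma}.

\section{Junctures and subsurfaces}\label{junctures}

We first check that junctures can stand in for the laminations.

\begin{lemma}\label{compare}
If $\Lambda^-$ meets an essential subsurface $Y$, then some loop $\alpha$ of $J_+$ meets $Y$, and every such loop satisfies $d_Y(\alpha,\Lambda^-)\leq1$. The same holds for $\Lambda^+$ and $J_-$.
\end{lemma}

\begin{proof}
Some leaf of $\Lambda^-$ has a lift to the cover corresponding to $Y$ that enters the interior of the convex core, or crosses the core geodesic if $Y$ is an annulus. This condition is open, and the leaf is a limit of closed geodesics in $\mathcal J_+$. One of these therefore satisfies the same condition, and so meets $Y$. For the second claim, $\Lambda^-$ and the geodesic representative of $\alpha$ lie in the single lamination $\overline{\mathcal J_+}$, so they do not cross.
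\end{proof}

Next we bound the time a curve can spend in a given subsurface.

\begin{lemma}\label{escape}
Let $F\subset S$ be a subsurface whose components have negative Euler characteristic, and let $q=3|\chi(F)|$. There is no curve $\gamma$ such that each of $\gamma,f(\gamma),\dots,f^{q^2}(\gamma)$ is isotopic into $F$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is such a curve. Since $f$ is atoroidal, the $q+1$ curves $\gamma,\dots,f^q(\gamma)$ are distinct, so two of them cross by \ref{count}. Thus $\gamma$ crosses $g(\gamma)$, where $g=f^k$ for some $1\leq k\leq q$.

For $1\leq i\leq q$, let $F_i$ be the subsurface filled by $\gamma,g(\gamma),\dots,g^i(\gamma)$. Consecutive curves in this list cross, so $F_i$ is connected, has $\xi(F_i)\geq1$, and is isotopic into a component of $F$. Up to isotopy, $F_{i+1}$ contains both $F_i$ and $g(F_i)$. If $\xi(F_{i+1})=\xi(F_i)$, then all three are isotopic by \ref{nested}. In that case $g$ permutes the boundary curves of $F_i$, which is impossible because $f$ is atoroidal. So the complexities increase strictly, and
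\[ q\leq\xi(F_q)\leq\xi(F)\leq q/2, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}\ref{trap}]
Both laminations meet $Y$, so by Lemma~\ref{compare} both juncture orbits do. The multiloops $f^k(j_+)$ and $f^{-k}(j_-)$ leave every compact set as $k\to\infty$. Hence there is a largest integer $a$ such that a loop $\alpha\subset f^a(j_+)$ meets $Y$, and a smallest integer $b$ such that a loop $\beta\subset f^b(j_-)$ meets $Y$. By Lemma~\ref{compare} and the triangle inequality,
\begin{equation}\label{far}
d_Y(\alpha,\beta)\geq d_Y(\Lambda^+,\Lambda^-)-2\geq 2.
\end{equation}
In particular $\alpha$ and $\beta$ cross. This forces $a<b$, since otherwise they would be disjoint boundary loops of $C_{b,a}$.

We claim that
\begin{equation}\label{inside}
Y \text{ is isotopic into } C_{m,n} \text{ whenever } m\leq n,\ m<b \text{ and } n>a.
\end{equation}
Indeed, no boundary loop of $C_{m,n}$ meets $Y$, by the choice of $a$ and $b$. After an isotopy, $Y$ thus lies in one of $C_{m,n}$, $f^n(U_+)$ and $f^m(U_-)$. The second of these is disjoint from $\alpha$ and the third is disjoint from $\beta$. Both loops meet $Y$, so the claim follows.

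Now we bound $b-a$. For $a<k<b$, the claim shows that $Y$ is isotopic into a component of $f^k(C)$. This component is not an annulus. If it were, $Y$ would be a neighborhood of a loop of $J_+$ or $J_-$, and so would fail to meet $\alpha$ or $\beta$, respectively. Let $F$ be the union of the non-annular components of $C$, so that $|\chi(F)|=\chi(f)$, and let $\gamma$ be a boundary curve of $Y$. Then $f^{-k}(\gamma)$ is isotopic into $F$ for $b-a-1$ consecutive values of $k$. Lemma~\ref{escape} gives $b-a-1\leq9\chi(f)^2$, that is,
\[ 1\leq b-a\leq N. \]

By \eqref{inside}, $Y$ is isotopic into $C_{a,a+N}=f^a(Z)$. Applying $f^{-a}$ to $Y$, $\alpha$ and $\beta$ preserves the distance in \eqref{far}, and gives the required subsurface and loops with $n=b-a$.
\end{proof}

\section{Pinching the junctures}\label{pinching}

\begin{proof}[Proof of Proposition~\ref{main}\ref{cusp}]
We verify the hypotheses of Theorems~\ref{thurston} and~\ref{pinch} for $\Mf$, using the exact sequence
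\[ 1\to\pi_1(S)\to\pi_1(M_f)\to\Z\to1, \]
in which $\pi_1(S)$ is free.

The universal cover of $M_f$ is $\R^3$, so $\Mf$ is irreducible. A subgroup isomorphic to $\Z^2$ embeds in neither $\pi_1(S)$ nor $\Z$. It would therefore contain a non-trivial $c\in\pi_1(S)$ and an element with image $k\neq0$ in $\Z$. Since these commute, $f^k$ would preserve the free homotopy class of $c$ in $S$. By \ref{fill} it would then permute the boundary curves of the subsurface filled by $c$, contradicting that $f$ is atoroidal. So $\Mf$ has a convex cocompact structure by Theorem~\ref{thurston}.

The loops of $J_\pm$ are pairwise disjoint and are permuted freely by $\langle f\rangle$. They therefore project to finitely many disjoint loops in $\Sigma_\pm\subset\partial\Mf$, and each is homotopic in $\Mf$ to its projection. Each is also primitive in $\pi_1(M_f)$: a root of an element of $\pi_1(S)$ maps to $0\in\Z$ and so lies in $\pi_1(S)$, where non-trivial simple loops are primitive. Among the projected loops, keep one from each unoriented free homotopy class of $\Mf$. Theorem~\ref{pinch}, applied to this collection, gives $s_0$.
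\end{proof}

\section{Proof of Theorem~\ref{thma}}\label{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Let $K_1$ be the largest of the constants $K_F(\varepsilon/2)$ from Theorem~\ref{minsky}, as $F$ ranges over the finitely many topological types with $|\chi(F)|\leq 9D^3+2D$. With $K_0$ as in Theorem~\ref{finite}, put
\[ K=2+\max\{K_0,\ K_1,\ 2/\varepsilon\}. \]
Suppose that $\chi(f),\xi(f)\leq D$, and let $s_0$ be the structure from Proposition~\ref{main}\ref{cusp}.

Given $Y$ with $d_Y(\Lambda^+,\Lambda^-)\geq K$, take $W$, $\alpha$ and $\beta$ from Proposition~\ref{main}\ref{trap}, so that $d_W(\alpha,\beta)\geq K-2$. Let $F$ be the component of $Z$ containing $W$. The loops $\alpha$ and $\beta$ lie in $Z$ and meet $W$, so they lie in $F$. They cross, so they are curves of $F$ and $\xi(F)\geq1$. By \eqref{size} we have $|\chi(F)|\leq 9D^3+2D$.

The restriction of $s_0$ to $\pi_1(F)$ is discrete and faithful. It makes $\alpha$, $\beta$ and every component of $\partial F$ parabolic, because these are loops of $J_+\cup J_-$. Since $\partial Y$ and $\partial W$ are homotopic in $M_f$, Theorem~\ref{minsky} gives
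\begin{equation}\label{short}
\ell_{s_0}(\partial Y)=\ell_{s_0}(\partial W)\leq\varepsilon/2.
\end{equation}
This proves the first assertion, with $s=s_0$.

It remains to remove the cusps. Consider all triples $(W,\alpha,\beta)$ in which $W$ is an essential subsurface of $Z$, $\alpha$ is a loop of $j_+$, $\beta$ is a loop of $f^n(j_-)$ for some $1\leq n\leq N$, and $d_W(\alpha,\beta)\geq K_0$. By Theorem~\ref{finite} there are finitely many such triples up to isotopy. Lengths are continuous and $s_0$ is a limit of convex cocompact structures, so some convex cocompact structure $s$ on $\Mf$ satisfies
\[ \ell_s(\partial W)\leq\ell_{s_0}(\partial W)+\frac1{d_W(\alpha,\beta)} \]
for all of these triples. The choice of $s$ involves neither $D$ nor $\varepsilon$. If $d_Y(\Lambda^+,\Lambda^-)\geq K$, then the triple associated to $Y$ above is on this list and has $d_W(\alpha,\beta)\geq2/\varepsilon$. Together with \eqref{short}, this yields $\ell_s(\partial Y)=\ell_s(\partial W)\leq\varepsilon$.
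\end{proof}

\begin{thebibliography}{FKeLL23}

\bibitem[BBF15]{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015), 1--64.

\bibitem[BCSZ05]{BCSZ} S. Boyer, M. Culler, P. Shalen and X. Zhang, \emph{Characteristic subsurfaces and Dehn filling}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2389--2444.

\bibitem[CCF21]{CCF} J. Cantwell, L. Conlon and S. Fenley, \emph{Endperiodic automorphisms of surfaces and foliations}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 66--219.

\bibitem[Fen97]{F97} S. Fenley, \emph{End periodic surface homeomorphisms and $3$-manifolds}, Math. Z. \textbf{224} (1997), 1--24.

\bibitem[FKeLL23]{FKeLL} E. Field, A. Kent, C. Leininger and M. Loving, \emph{A lower bound on volumes of end-periodic mapping tori}, arXiv:2306.03279.

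\bibitem[FKLL23]{FKLL} E. Field, H. Kim, C. Leininger and M. Loving, \emph{End-periodic homeomorphisms and volumes of mapping tori}, J. Topol. \textbf{16} (2023), 57--105.

\bibitem[HT26]{HT} J. Huang and S. Taylor, \emph{Pseudo-Anosov flows, hyperbolic geometry, and the curve graph}, arXiv:2602.11595.

\bibitem[Kap01]{Kap} M. Kapovich, \emph{Hyperbolic manifolds and discrete groups}, Progress in Mathematics, vol.~183, Birkh\"auser, 2001.

\bibitem[LMT23]{LMT} M. Landry, Y. Minsky and S. Taylor, \emph{Endperiodic maps via pseudo-Anosov flows}, arXiv:2304.10620.

\bibitem[Mas83]{Mas} B. Maskit, \emph{Parabolic elements in Kleinian groups}, Ann. of Math. (2) \textbf{117} (1983), 659--668.

\bibitem[MM00]{MM00} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem[Min00]{M00} Y. Minsky, \emph{Kleinian groups and the complex of curves}, Geom. Topol. \textbf{4} (2000), 117--148.

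\bibitem[Ohs98]{Oh} K. Ohshika, \emph{Geometrically finite Kleinian groups and parabolic elements}, Proc. Edinburgh Math. Soc. (2) \textbf{41} (1998), 141--159.

\bibitem[Whi24]{W24} B. Whitfield, \emph{Short curves of end-periodic mapping tori}, arXiv:2408.07044.

\end{thebibliography}

\end{document}
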